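# Tight bounds for monotone summation over disjoint sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a value in a commutative semigroup for every $p$-subset of $[n]$, we want to compute, for every $q$-subset, the sum over the $p$-subsets disjoint from it. Put $s=\min(p,q)$, $t=\max(p,q)$ and $N=\binom nt$. The best previous circuits have size at least $2^{\Omega(s)}N$. We show that the optimum lies between $sN$ and $O(s^2N)$ whenever $n>p+q$. This answers a question of Kaski, Koivisto and Korhonen. The optimum is $\Theta_\varepsilon(sN)$ if $t\le n^{1-\varepsilon}$ or $s\le(1-\varepsilon)t$, and for idempotent semigroups whenever $s\le(\frac12-\varepsilon)n$. For fixed $p\ne q$ we also determine the leading constant.

## 1. Introduction

The *$(p,q)$-disjoint summation* problem asks for the values
$$e(Y)=\bigoplus_{|X|=p,\ X\cap Y=\emptyset}f(X)\qquad(Y\subseteq[n],\ |Y|=q).$$
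Let $D(n;p,q)$ be the 0/1 matrix of this map, with columns $X$ and rows $Y$. Let $L(n;p,q)$ be the least number of binary $\oplus$-gates in a circuit that solves the problem in every commutative semigroup. Let $L_\vee(n;p,q)$ be the same quantity for idempotent commutative semigroups, such as max or min. We write
$$s=\min(p,q),\quad t=\max(p,q),\quad N_j=\binom nj,\quad N_{\le j}=\sum_{i\le j}N_i,\quad N=N_t .$$
For $n\ge p+q$, the larger dimension of the matrix is $N$.

### Previous results

Valiant [1] proved $L(n;1,1)=O(n)$. Kaski, Koivisto and Korhonen [2] proved $L=O((n^p+n^q)\log n)$. Sergeev [3] improved this to
$$L\le(\phi^p-1)N_q+\phi^qN_p,\qquad \phi=\tfrac{3+\sqrt5}2 .$$
He also proved $L\ge(t-s+1)N_{\le s}-2^{p+q}$. For $t\le n/3$ this lower bound is at most $2N$. The joint journal paper [4] has an upper bound of the form $O(2^s(pN_{\le p}+qN_{\le q}))$. (That bound is quoted from memory, and nothing below depends on it.) Recent work on depth-two circuits for the full disjointness matrix, such as [5], concerns a different measure.

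With subtraction, $O(pN_{\le p}+qN_{\le q})$ gates suffice; see [2, §3]. The authors of [2] ask two questions.

1. Can the exponential gap to this bound be made polynomial in $p$ and $q$? (§3 of [2].)
2. Can this bound itself be attained without subtraction? (Appendix A.4 of [2].)

### New results

Implied constants are absolute unless indicated otherwise.

**Theorem 1.** Let $p,q\ge1$, $n>p+q$ and $0<\varepsilon<\frac12$.

**(a)** $sN\le L_\vee\le L=O(s^2N)$.

**(b)** If $s\le(1-\varepsilon)t$ or $t\le n^{1-\varepsilon}$, then $L=\Theta_\varepsilon(sN)$. Moreover, for an absolute constant $C$ and all $n\ge3t$,
$$L=O\big(s^{1+C/\log(n/t)}N\big).$$

**(c)** For fixed $p\neq q$ and $n\to\infty$, we have $L\sim(q+1)\binom np$ if $p>q$, and $L\sim p\binom nq$ if $p<q$.

**(d)** If $s\le(\frac12-\varepsilon)n$, then $L_\vee=\Theta_\varepsilon(sN)$.

Part (a) answers Question 1 for all parameters. Parts (b) and (d) answer Question 2 in their ranges, with the factor $\max(p,q)$ improved to the optimal $\min(p,q)$.

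We do not settle Question 2 for general semigroups when both $s/t\to1$ and $t=n^{1-o(1)}$. In that range our upper and lower bounds differ by a factor $O(s)$, and by $s^{o(1)}$ if $t=o(n)$.

The applications in [2, §§3.1–3.2] also improve. For even $k$, one can compute the permanent of a $k\times n$ matrix over any semiring, and count maximum-weight $k$-edge paths, in $\binom n{k/2}n^{O(1)}$ operations. This follows by inserting the explicit circuit at the end of §4 into the reductions of [2]. The earlier circuits lose a further factor $2^{\Omega(k)}$.

### The main idea

Yates's algorithm [6] turns $X$ into $Y$ one coordinate at a time, passing through sets of size up to $p+q$. If we process the coordinates cyclically from a suitable starting point, the size never exceeds $\max(p,q)$. This is the cycle lemma of Dvoretzky and Motzkin [7] and Spitzer [8].

The starting point depends on both $X$ and $Y$. However, discarding oversized intermediate sets can be made to select exactly one starting point for each pair. We can therefore add up all the truncated runs without counting any pair twice.

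## 2. Preliminaries

Logarithms are binary, and $H$ is the binary entropy function. For a 0/1 matrix $A$, let $L(A)$ be the least number of binary additions that compute $x\mapsto Ax$ over the integers. Let $L_\vee(A)\le L(A)$ be the analogue with OR gates. These are the two measures of §1.

Values known to be zero are eliminated from circuits. Thus no identity element is needed, and passing to a submatrix never increases the cost. We write $D(n;p,\le q)$ and $L(n;p,\le q)$ for the variant whose rows are all sets of size at most $q$.

**Transposition.** If $A$ has $x$ columns and $y$ rows, none of them zero, then reversing all wires gives the standard identity
$$L(A^{\mathsf T})=L(A)+y-x,\tag{1}$$
and likewise for $L_\vee$ (see [3, 9]). In particular, $L(A^{\mathsf T})\le L(A)+y$ for every $A$ with $y$ rows.

**Kronecker products.** Let $A'$ and $A''$ have $x',x''$ columns and $y',y''$ rows. If $L(A')\le\Phi(x'+y')$ and $L(A'')\le\Phi(x''+y'')$, then
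$$L(A'\otimes A'')\le2\Phi(x'x''+y'y'').\tag{2}$$
Indeed, the product of $y'x''$ and $x'y''$ is $(x'x'')(y'y'')$. So one of them, say $y'x''$, is at most $(x'x''+y'y'')/2$. Applying $A'$ first costs $x''L(A')+y'L(A'')$, which gives (2).

**Binomial coefficients.** With $\rho=t/(n-t)$,
$$N_{j-1}\le\rho N_j\qquad(j\le t).\tag{3}$$
If $t\le n/3$, then $\rho\le\frac12$ and $N_{\le j}\le2N_j$ for $j\le t$.

## 3. The lower bound

**Lemma 2.** If $p,q\ge1$ and $n>p+q$, then $L_\vee(n;p,q)\ge pN_q$.

*Proof.* For a node $v$ of an OR circuit, let $U(v)$ be the union of all sets $X$ whose input has a path, possibly trivial, to $v$. Fix $Y$ and put $W=[n]\setminus Y$.

Let $F_Y$ be the set of nodes $v$ that have a path to the output for $Y$ and satisfy $U(v)=W$. It contains that output. It contains no input, since $|W|>p$. The sets $F_Y$ for different $Y$ are disjoint, so it suffices to show $|F_Y|\ge p$.

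Every gate of $F_Y$ other than the output feeds another gate of $F_Y$. Hence at most $|F_Y|+1$ of the $2|F_Y|$ wires entering these gates come from outside $F_Y$. Let $v_1,\dots,v_r$ be their sources. Each $U(v_i)$ is a proper subset of $W$, so choose $e_i\in W\setminus U(v_i)$.

If $r\le p$, some $p$-set $X\subseteq W$ contains every $e_i$. Its input reaches no $v_i$, and therefore does not reach the output for $Y$. This is a contradiction. Thus $|F_Y|+1\ge r\ge p+1$. ∎

For $p\le q$ this says $L_\vee\ge sN$. For $p>q$, apply the lemma to the transpose and use (1):
$$L_\vee(n;p,q)\ge(q+1)N_p-N_q\ge sN .$$
This proves all the lower bounds in Theorem 1.

## 4. Factorisation at the first maximum

Partition $[n]$ into blocks $B_1,\dots,B_k$. Let $G_j$ be a 0/1 matrix whose columns are the subsets of $B_j$. Its rows form a set $\mathcal Y_j$, and each $y\in\mathcal Y_j$ has a nonnegative integer *size* $|y|$. Except in §9, the rows are also the subsets of $B_j$, and size is cardinality.

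Let $G=G_1\otimes\dots\otimes G_k$. The size of a tuple is the sum of the sizes of its entries.

For $P\subseteq[k]$, a *$P$-hybrid* is a tuple $z$ with $z_j\in\mathcal Y_j$ for $j\in P$ (the processed part) and $z_j\subseteq B_j$ for $j\notin P$ (the unprocessed part). For $j\notin P$, *step $j$* applies $G_j$ in coordinate $j$. It turns a vector indexed by $P$-hybrids into one indexed by $(P\cup\{j\})$-hybrids. Performing all $k$ steps in any order computes $G$.

Fix real numbers $\alpha,\beta,\kappa_1,\dots,\kappa_k$. For a column $x$ and a row $y$ of $G$, give block $j$ the weight
$$w_j=\beta|y_j|-\alpha|x_j|+\kappa_j .$$
If $|x|=u$ and $|y|=v$, the total weight is $W(u,v)=\beta v-\alpha u+\sum_j\kappa_j$. Let $z$ be the $P$-hybrid that agrees with $y$ on $P$ and with $x$ elsewhere. Then $\sum_{j\in P}w_j$ equals
$$\omega_u(z)=\beta\sum_{j\in P}|z_j|-\alpha\Big(u-\sum_{j\notin P}|z_j|\Big)+\sum_{j\in P}\kappa_j .$$
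Note that $\omega_u(z)-W(u,v)$ does not depend on $u$.

For $0\le i\le k$ define the following linear maps. Entries that are not kept are set to zero and are never computed.

- $V_{i,u}$ keeps the columns of size $u$ and performs steps $i+1,\dots,k$. After each step it keeps only the hybrids with $\omega_u\le0$.
- $U_{i,v}$ continues with steps $1,\dots,i$. Before each step it keeps only the hybrids with $\omega_u<W(u,v)$, a condition independent of $u$. At the end it keeps the rows of size $v$.

**Lemma 3.** $\displaystyle G=\sum_{i=0}^k\Big(\sum_vU_{i,v}\Big)\Big(\sum_uV_{i,u}\Big)$.

*Proof.* Fix $x$ and $y$, of sizes $u$ and $v$. In the $i$th term, the only possible route from $x$ to $y$ passes through the hybrids of $x$ and $y$. So the $(y,x)$ entry of that term is $G(y,x)$ if all these hybrids are kept, and $0$ otherwise.

Put $S_j=w_1+\dots+w_j$, so that $S_0=0$ and $S_k=W(u,v)$. After step $j>i$ we have $\omega_u=S_j-S_i$. Before step $j+1\le i$ we have $\omega_u=S_k-S_i+S_j$. Thus all the hybrids are kept exactly when
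$$S_j\le S_i\ \text{ for } j>i\qquad\text{and}\qquad S_j<S_i\ \text{ for } j<i.$$
This holds for exactly one $i$, namely the first index at which $S_0,\dots,S_k$ attains its maximum. ∎

We will repeatedly use the following consequence of the definitions.

> **(∗)** Every hybrid read or computed by a step of $V_{i,u}$ has $\omega_u\le0$. Every hybrid read or computed by a step of $U_{i,v}$ has $\omega_u\le W(u,v)$.

To compute the submatrix of $G$ with column size $p$ and prescribed row sizes, we evaluate each $V_{i,p}$ once and then apply the required maps $U_{i,v}$. If there are $R$ rows, summing over $i$ costs at most $kR$ further additions.

As a first example, take singleton blocks, let $G$ be the disjointness matrix, and put $\alpha=\beta=1$ and $\kappa_j=0$. Hybrids are now sets $Z\subseteq[n]$, with $\omega_u(Z)=|Z|-u$ and $W(u,v)=v-u$. By (∗), only sets of size at most $t$ occur. This gives an explicit circuit for $D(n;p,q)$ with $O(n^2N_{\le t})$ gates.

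## 5. The sparse range

In this section $1\le q\le p\le n/3$. Thus $N=N_p$ and $\rho=p/(n-p)\le\frac12$.

### Small blocks

We need a crude bound without a logarithmic factor. Sergeev's theorem would serve, but there is a short direct proof.

**Lemma 4.** $L(m;a,b)\le(400m)^u$, where $u=\max(a,b)$.

*Proof.* It suffices to prove $L(m;a,b)\le14^{a+b}m^u$ when $m$ is a power of two. This is trivial if $m=1$ or $ab=0$. If $a=b=1$, prefix and suffix sums give $3m$ gates.

For $u\ge2$, pass from $m$ to $2m$ by halving the ground set. The matrix splits into at most $(u+1)^2$ pieces $D(m;a_1,b_1)\otimes D(m;a_2,b_2)$, with $a_1+a_2=a$ and $b_1+b_2=b$. One of $b_1+a_2$ and $a_1+b_2$ is at most $u$, say the former. Apply the first factor, then the second, and add the result to the output. By induction this costs at most $(14^{a_1+b_1}+14^{a_2+b_2}+1)m^u$.

Only two pieces have an exponent equal to $a+b$. The total is therefore at most
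$$\big(2+\tfrac3{14}(u+1)^2\big)14^{a+b}m^u\le14^{a+b}(2m)^u. \qquad ∎$$

For $B\subseteq[n]$, let $T_B$ be the disjointness matrix on all subsets of $B$, tensored with the identity on the subsets of $[n]\setminus B$. Write $T_B=T_B^-+T_B^0+T_B^+$, according as the row set is smaller than, as large as, or larger than the column set. A *part* of $T_B$ is a sum of some of these three matrices.

Let $A|_\ell$ denote the restriction of $A$ to rows and columns of size at most $\ell$. Define $c(B)$ as the least $c\ge1$ such that
$$L(A|_\ell)\le cN_\ell\quad\text{for every part $A$ of $T_B$ and all }0\le\ell\le p .$$

**Lemma 5.** The set $[n]$ can be partitioned into $k=O(p)$ blocks $B_j$ with $c(B_j)=O(1)$.

*Proof.* Use $O(\rho n)=O(p)$ blocks, each of size $m\le\max(1,1/(800\rho))$. Fix one such block $B$ and a part $A$ of $T_B$.

For each size pair $(a,b)$ occurring in $A$, put $u=\max(a,b)\le m$. For each subset of $[n]\setminus B$ of size at most $\ell-u$, apply $D(m;a,b)$ and add the result to the output. By (3) there are at most $2\rho^uN_\ell$ such subsets. Lemma 4 gives
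$$L(A|_\ell)\le4N_\ell\sum_{u=0}^m(2u+1)(400m\rho)^u=O(N_\ell),$$
since either $m=1$ or $400m\rho\le\frac12$. ∎

### Unequal sizes

**Lemma 6.** $L(n;p,\le q)=O\big(p^2N/(p-q+1)\big)$.

*Proof.* Use Lemma 3 with the blocks of Lemma 5, with $\alpha=\beta=1$, and with $\kappa_j=\delta=(p-q)/k$. Then $\omega_p(Z)=|Z|-p+\delta|P|$ and $W(p,v)=v-q$.

Consider a step performed when $d$ blocks have been processed. By (∗), it involves only sets of size at most $p-\delta d$ if it belongs to $V_{i,p}$. If it belongs to $U_{i,v}$, the bound is $p-\delta d-(q-v)$. By Lemma 5 and (3), it costs $O(2^{-\delta d}N)$ or $O(2^{-\delta d-(q-v)}N)$, respectively.

Summing over $v\le q$, $d$ and $i$ gives $O(kN\sum_{d<k}2^{-\delta d})$. The remaining sum is $O(p/(p-q+1))$. The final additions cost at most $2kN$. ∎

### Nearly equal sizes

When $p$ is close to $q$, we perform one shrinking step first and one growing step last. All the work in between is then cheaper by a factor $\rho$.

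**Lemma 7.** Let $B$ be the disjoint union of $B_1,\dots,B_r$, and put $\sigma=\sum_jc(B_j)$. Then $c(B)=O((1+r^3\rho)\sigma)$.

*Proof.* Write $T_j=T_{B_j}$, and note that $\sigma\ge r$. Let $M$ be a product that contains, for each $j$, either a part of $T_j$ or the identity. We first claim that
$$L(M|_\ell)=O(r\sigma N_\ell)\qquad(\ell\le p).\tag{4}$$
Apply Lemma 3 to the blocks $B_1,\dots,B_r,[n]\setminus B$, with $\alpha=\beta=1$ and $\kappa_j=0$. By (∗), $V_{i,u}$ involves only sets of size at most $u$. So it costs at most $\sigma N_u$ and has at most $2N_u$ nonzero rows. Similarly, $U_{i,v}$ costs at most $\sigma N_v$. Summing over $u\le\ell$, over $v\le\ell$, and over $i$ proves (4).

Now fix the column size to be exactly $\ell$. Each nonzero entry of $T_B^-$ has a first block $j$ in which the set shrinks. On these columns, therefore,
$$T_B^-=\sum_j(M_j|_{\ell-1})\,T_j^-,\qquad M_j=\prod_{i<j}(T_i^0+T_i^+)\prod_{i>j}T_i .$$
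By (4), this costs $O(\sigma N_\ell+r^2\sigma N_{\ell-1})$.

For a nonzero entry of $T_B^0$, either the size is preserved in every block, or there is a first shrinking block $j$ and a first growing block $j'\ne j$. On rows and columns of size $\ell$, therefore,
$$T_B^0=\prod_jT_j^0+\sum_{j'}T_{j'}^+\sum_{j\ne j'}(M_{j,j'}|_{\ell-1})\,T_j^- .$$
Here $M_{j,j'}$ is the product of the $T_i$ over $i\notin\{j,j'\}$, with $T_i^-$ omitted if $i<j$ and $T_i^+$ omitted if $i<j'$. Each outer factor $T_j^-$ or $T_{j'}^+$ needs to be applied only once. The cost is $O(\sigma N_\ell+r^3\sigma N_{\ell-1})$.

By (3), both costs are $O((1+r^3\rho)\sigma N_\ell)$. Including all smaller column sizes changes only the constant. Finally, $T_B^+$ is the transpose of $T_B^-$, and transposing or adding these restricted matrices costs $O(N_\ell)$. ∎

**Corollary 8.** $L(n;p,q)=O(p^{1+C/\log(n/p)}N)$ for an absolute constant $C$.

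*Proof.* Take $r=\max(2,\lfloor\rho^{-1/3}\rfloor)$. Then $r^3\rho=O(1)$ and $\log r=\Omega(\log(n/p))$. Start with the blocks of Lemma 5 and merge them in groups of at most $r$, for $\lceil\log_rk\rceil$ rounds.

The sum of the values $c(\cdot)$ starts at $O(p)$. By Lemma 7, each round multiplies it by at most a constant. Hence $c([n])=O(p^{1+C/\log(n/p)})$, and $D(n;p,q)$ is a submatrix of $T_{[n]}|_p$. ∎

## 6. The dense range

The next lemma holds for arbitrary matrices $G_j$ in the setting of §4.

**Lemma 9.** Suppose that $\varepsilon n\le p\le(1-\varepsilon)n$, that $1\le|B_j|\le m$ for all $j$, and that $0<\lambda\le1-\varepsilon$. Put $F_j=\sum_{y\in\mathcal Y_j}\lambda^{|y|}$, and suppose that the integer $Q$ satisfies
$$\lambda^{-Q}\prod_jF_j\le2^{-\varepsilon n}N_p .$$
Then the submatrix of $G$ with column size $p$ and row sizes at most $Q$ has at most $N_p$ rows and costs $O_{\varepsilon,m}(nN_p)$.

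*Proof.* The number of rows is at most $\lambda^{-Q}\prod_jF_j\le N_p$.

Put $\theta=p/n$ and define the weights by
$$2^{w_j}=2^{\varepsilon|B_j|}\,\theta^{|x_j|}(1-\theta)^{|B_j|-|x_j|}\,F_j\,\lambda^{-|y_j|}.$$
They have the form required in §4, with $\beta=\log(1/\lambda)$. By hypothesis,
$$2^{W(p,Q)}\le N_p\theta^p(1-\theta)^{n-p}\le1.$$
Hence $W(p,v)\le-\beta(Q-v)$.

We count the $P$-hybrids with $\omega_p\le-h$, where the blocks in $P$ contain $\ell$ elements in total. A hybrid can carry a nonzero value only if its unprocessed part has size $p-a$ with $0\le a\le\ell$. Fix $a$ and put $\pi=\theta^a(1-\theta)^{\ell-a}$. The condition $\omega_p\le-h$ reads
$$\prod_{j\in P}\frac{\lambda^{|y_j|}}{F_j}\ge\pi\,2^{\varepsilon\ell+h}.$$
The left side sums to $1$ over all processed parts. So at most $\pi^{-1}2^{-\varepsilon\ell-h}$ processed parts qualify.

The number of unprocessed parts is
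$$\binom{n-\ell}{p-a}=\pi N_p\,\frac{\Pr[\mathrm{Bin}(n-\ell,\theta)=p-a]}{\Pr[\mathrm{Bin}(n,\theta)=p]}=O_\varepsilon\big(\sqrt{\ell+1}\;\pi N_p\big).$$
Here we used three facts. The largest point probability of $\mathrm{Bin}(n',\theta)$ is $\Theta_\varepsilon(1/\sqrt{n'+1})$. The mode of $\mathrm{Bin}(n,\theta)$ is $p$. Finally, $n+1\le(\ell+1)(n-\ell+1)$.

Altogether there are $O_\varepsilon((\ell+1)^22^{-\varepsilon\ell-h}N_p)$ relevant hybrids. A step computes each of them with at most $2^m$ additions. By (∗) we may take $h=0$ in $V_{i,p}$ and $2^{-h}=\lambda^{Q-v}$ in $U_{i,v}$. The sums over $\ell$ and $v$ converge, and there are at most $n+1$ values of $i$. ∎

**Proposition 10.** Let $\mu=\min(p,n-p)$ and $1\le q\le\mu$.

1. $L(n;p,q)=O(\mu^2N_p)$.
2. If $q\le(1-\varepsilon)p$, where $0<\varepsilon<1$, then $L(n;p,\le q)=O_\varepsilon(\mu N_p)$.

*Proof.* For $p\le n/3$, both claims follow from Lemma 6.

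For $p\ge n/2$, use the trimmed zeta transform (cf. [10]). Keep an array indexed by the sets of size at most $\mu$, and place $f(X)$ at $[n]\setminus X$. For each element $i$ in turn, and each $Z\not\ni i$ with $|Z|<\mu$, add the entry at $Z\cup\{i\}$ to the entry at $Z$. This computes all the required sums with at most $\mu N_{\le\mu}$ additions. It proves claim 1 for $p\ge n/2$, and claim 2 for $p\ge(\frac12+\frac\varepsilon8)n$.

*Claim 2 for $n/3<p<(\frac12+\frac\varepsilon8)n$.* Here $\mu\ge n/3$ and $\mu\ge(1-\frac\varepsilon2)p$. So $q\le\eta n$, where $\eta=(1-\frac\varepsilon2)\mu/n$. Take singleton blocks and $\lambda=\eta/(1-\eta)\le1-\frac\varepsilon2$. Since $N_p\ge2^{nH(\mu/n)}/(n+1)$, for large $n$ we have
$$\lambda^{-q}(1+\lambda)^n\le2^{nH(\eta)}\le2^{-\Omega_\varepsilon(n)}N_p .$$
Lemma 9, applied with a smaller $\varepsilon$, gives the claim.

*Claim 1 for $n/3<p<n/2$.* Put $g=\lfloor N_{\le p}/N_p\rfloor$, so that $1\le g\le n$. By (3), $g\le(n-p)/(n-2p)$. For $j\ge p$ it follows that
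$$N_{j+1}/N_j\le(n-p)/p\le1+2/g .$$
Therefore $N_{\le p+g}=O(gN_p)$.

Use Lemma 3 with $k=\lceil n/g\rceil$ blocks of size at most $g$, with $\alpha=\beta=1$ and $\kappa_j=0$. There are $O(k^2)$ steps, each between sets of size at most $p$. Performing a step one element at a time involves only sets of size at most $p+g$, so it costs $O(g^2N_p)$. The total is $O(n^2N_p)$. ∎

## 7. Proof of parts (a) and (b)

It remains to replace $\mu$ by $s$. We first note that
$$\binom mb\le2^{-z/2}\binom mz\qquad\text{if }16b\le z\le m/2.\tag{5}$$
Indeed, $\binom mz/\binom mb=\binom{m-b}{z-b}/\binom zb\ge2^{z-b-H(1/16)z}\ge2^{z/2}$.

**Lemma 11.** There are absolute constants $K$ and $C_1$ with the following property. Let $q\ge1$ and $\mu=\min(p,n-p)>4Kq$. Suppose that $\Phi\ge1$ satisfies
$$L(n';a,b)\le\Phi\Big(\binom{n'}a+\binom{n'}b\Big)$$
for all $n'<n$, all $a$, and all $b\le q$. Then
$$L(n;p,q)\le(C_1q+2^{-q}\Phi)N_p .$$

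*Proof.* Let $K\ge32$. Put $m=\lceil Kqn/\mu\rceil<n$ and $\nu=m\mu/n\in[Kq,Kq+1]$. Splitting the ground set into parts of sizes $m$ and $n-m$ splits the matrix into the pieces
$$D(m;a,b)\otimes D(n-m;p-a,q-b).$$
Such a piece has $x_a=\binom ma\binom{n-m}{p-a}$ columns and $y_b=\binom mb\binom{n-m}{q-b}$ rows. We have $\sum_ax_a=N_p$ and $\sum_by_b=N_q$, and at most $\mu+1$ values of $a$ occur.

Call $a$ *typical* if $|a-mp/n|\le\nu/2$. A hypergeometric variable with mean $\nu$ deviates from its mean by more than $\nu/2$ with probability at most $2e^{-\nu/12}$. This is the Chernoff bound for sampling without replacement [11]. Applying it to a random $X$ or to its complement, whichever has size $\mu$, gives
$$\sum_{a\text{ atypical}}x_a\le2e^{-Kq/12}N_p .$$
For atypical $a$, compute each piece by (2), at cost at most $2\Phi(x_a+y_b)$.

For typical $a$ we have $Kq/2\le\min(a,m-a)\le2Kq$. Apply the first factors for all $b\le q$ at once, using Proposition 10(2) with $\varepsilon=\frac12$. This costs $O(Kq\,x_a)$. By (5), applying the second factor for a given $b$ then costs at most
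$$\binom mb\,\Phi\Big(\binom{n-m}{p-a}+\binom{n-m}{q-b}\Big)\le\Phi\big(2^{-Kq/4}x_a+y_b\big).$$

Adding the results over $a$ costs at most $(\mu+1)N_q$. Also $N_q\le2^{-\mu/2}N_p$ by (5). Therefore
$$\frac{L(n;p,q)}{N_p}\le O(Kq)+\Phi\Big[(q+1)\big(4e^{-Kq/12}+2^{-Kq/4}\big)+3(\mu+1)2^{-\mu/2}\Big].$$
Since $\mu>4Kq$, a sufficiently large $K$ makes the bracket at most $2^{-q}$ for all $q\ge1$. ∎

**Proof of (a).** We show by induction on $n$ that, for a large constant $C_2$ and all $p,q\ge0$,
$$L(n;p,q)\le C_2\max(1,s)^2(N_p+N_q).\tag{6}$$
This is trivial if $s=0$ or $n<p+q$. Otherwise, by (1), we may assume $p\ge q$ at an extra cost of at most $N$.

If $\mu\le4Kq$, use Proposition 10(1). If $\mu>4Kq$, use Lemma 11 with $\Phi=C_2q^2$, which is valid by induction. Including the extra cost, this gives $(1+C_1q+C_2q^2/2)N\le C_2q^2N$. This proves (6), and with it (a). ∎

**Proof of (b).** Again assume $p\ge q$, and first suppose $q\le(1-\varepsilon)p$. If $\mu\le4Kq$, Proposition 10(2) gives $O_\varepsilon(qN)$. Otherwise Lemma 11 and (6) give $(C_1q+C_2q^22^{-q})N=O(qN)$.

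Now let $n\ge3t$. The bound $O(s^{1+C/\log(n/t)}N)$ follows from the previous paragraph if $s\le t/2$, and from Corollary 8 if $s>t/2$.

Finally, let $t\le n^{1-\varepsilon}$. Then either $n$ is bounded in terms of $\varepsilon$, or $n\ge3t$ and $s^{C/\log(n/t)}\le2^{C/\varepsilon}$. ∎

## 8. Proof of part (c)

By (1) and §3, it suffices to prove $L\le(q+1+o(1))N_p$ for fixed $p>q$. Constants in this section may depend on $p$ and $q$. Fix $k$, partition $[n]$ into $k$ blocks of nearly equal size, and let $n\to\infty$.

First consider the columns $X$ that have at least two elements in some block. Assign each of them to the first such block $B_j$. The columns assigned to $B_j$ are covered by the pieces
$$D(|B_j|;a,b)\otimes D(n-|B_j|;p-a,q-b),\qquad a\ge2 .$$
By (2) and (6), these cost $O(n^p/k^2+n^q)$. Summing over $j$ gives $O(n^p/k+kn^q)$.

Group the remaining columns by the set $J$ of the $p$ blocks that they meet. For each $J$, and for each of the first $q+1$ blocks $B_j$ in $J$, add up the inputs of the group that have the same value of $X\setminus B_j$. This takes at most $(q+1)N_p$ additions in total.

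For each pair $(J,j)$ we now have a vector indexed by $(p-1)$-sets. Apply $D(n;p-1,q)$ to it. Since $q\le p-1$, this costs $O(n^{p-1})$ by (6).

Every $q$-set $Y$ misses one of the $q+1$ chosen blocks of $J$. For such a block $B_j$, the $Y$-entry computed for $(J,j)$ is exactly the contribution of group $J$ to $e(Y)$. Adding these contributions gives
$$L\le(q+1)N_p+O(n^p/k)+O(k^pn^{p-1}).$$
Let $n\to\infty$ and then $k\to\infty$. ∎

## 9. Proof of part (d)

Let $C_0$ be a large absolute constant, fixed in the sparse case below. By strict concavity of $H$, there is $\zeta>0$ such that $H(\theta)-2\theta\ge3\zeta$ for all $\theta\in[\frac1{2C_0},\frac{1-\varepsilon}2]$. Put $\gamma=\min(\varepsilon,\zeta)$. By (b) we may assume $s\ge(1-\gamma)t$. Then $t\le2s$ and $t\le\frac{1-\varepsilon}2n$.

We use the standard random covering of a disjointness matrix by rectangles, separately in each block. Let the blocks have size at most $m$, and let $0\le b\le|B_j|$. There are at most $(2m)^b$ pairs of disjoint sets $X,Y\subseteq B_j$ with $|X|+|Y|=b$. A random $A\subseteq B_j$ satisfies $X\subseteq A$ and $Y\cap A=\emptyset$ with probability $2^{-b}$. By the union bound, some family $\mathcal A_{j,b}$ contains such a set for every pair and has size
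$$|\mathcal A_{j,b}|\le1+b2^b\ln(2m)\le4^b\ln(2m).\tag{7}$$

Let $\mathcal Y_j$ consist of the pairs $(b,A)$ with $A\in\mathcal A_{j,b}$, and give $(b,A)$ size $b$. Define
$$G_j((b,A),X)=[X\subseteq A],\qquad G_j'((b,A),Y)=[Y\cap A=\emptyset].$$
Let $E$ be the submatrix of $\bigotimes_jG_j$ with column size $p$ and row size $p+q$. Let $E'$ be the submatrix of $\bigotimes_jG'_j$ with column size $q$ and the same rows. Let $R$ be the number of these rows.

The Boolean product $E'^{\mathsf T}E$ equals $D(n;p,q)$. Hence
$$L_\vee(n;p,q)\le L(E)+L(E')+R .$$
We show that $R\le N_p$ and $L(E)=O_\varepsilon(sN_p)$. The argument uses neither the entries of $G_j$ nor the order of $p$ and $q$, so it also bounds $L(E')$.

**Dense case: $n\le C_0t$.** Choose a large even constant $m$ with $6(\log m)/m\le\zeta$. We may assume that $n$ is large, and use blocks of sizes between $m/2$ and $m$. For $\lambda=\frac12$, (7) gives $F_j\le m^3$. With $\theta=p/n$,
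$$\lambda^{-(p+q)}\prod_jF_j\le2^{2p+\gamma n}m^{6n/m}\le2^{n(H(\theta)-\zeta)}\le2^{-\zeta n/2}N_p .$$
Lemma 9 gives $R\le N_p$ and $L(E)=O_\varepsilon(nN_p)=O_\varepsilon(sN_p)$.

**Sparse case: $n>C_0t$.** Use $k\le s$ blocks of sizes between $n/s$ and $m=2\lceil n/s\rceil$. Put $\rho=t/(n-t)$ and $\Lambda=4\ln(2m)$. Then $|\mathcal A_{j,b}|\le\Lambda^b$ and $\rho m=O(1)$. We can therefore fix $C_0$ so that $512e\rho\Lambda^3\le\frac12$.

On $d$ blocks, the number of tuples of row indices of total size at most $3a$ is at most
$$\binom{d+3a}d\Lambda^{3a}\le2^d(2\Lambda)^{3a}.\tag{8}$$
Since $k\le p$ and $p+q\le3p$, this gives $R\le(16\Lambda^3)^p\le\rho^{-p}\le N_p$.

Apply Lemma 3 with $\alpha=3$, $\beta=1$ and $\kappa_j=0$. Then $W(p,p+q)\le0$. By (∗), whenever the unprocessed part of a hybrid has size $p-a$, its processed part has size at most $3a$.

Consider a step on a block $B$, performed when $d$ blocks have been processed. Classify its inputs by $a$ and by $a'=|X\cap B|$. The processed parts are counted by (8). By (3) and $d\le s\le p$, the number of unprocessed parts outside $B$ is at most
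$$N_{p-a-a'}(1-d/s)^{p-a-a'}\le N_p\,(e\rho)^{a+a'}e^{-d}.\tag{9}$$

For each choice of these two parts and of $a'$, the step applies a 0/1 matrix and adds the result to its output. This matrix has at most $x=m^{a'}/a'!$ columns. Its rows have size at most $3(a+a')$, so by (7) there are $O(64^{a+a'}\log m)$ of them.

The class $a'=0$ has a single column. It initialises the outputs by copying, at no cost.

For $1\le a'\le m$ we have $x\ge m$, and we use Lupanov's method (see [9]). Split the rows into $O(64^{a+a'})$ groups of at most $\frac12\log m$ rows. Within a group there are at most $\sqrt m$ column patterns. Add up the inputs with equal patterns, then form each row from these sums and add it to the output. This costs $x+O(\sqrt m\log m)=O(x)$ per group.

By (8) and (9), the whole step costs
$$O(N_p)\Big(\frac2e\Big)^d\sum_{a\ge0}(512e\rho\Lambda^3)^a\sum_{a'\ge1}\frac{(64e\rho m)^{a'}}{a'!}=O\big((2/e)^dN_p\big).$$
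Summing over $d$ and over the $k+1$ starting points, and including the $kR$ final additions, gives $L(E)=O(sN_p)$. This completes the proof of Theorem 1. ∎
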